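\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{corollary3}{Corollary 3}
\newtheorem*{lemma2}{Lemma 2}
\newtheorem*{lemma31a}{Lemma 3.1a (Lattice Points)}
\newtheorem*{lemma31b}{Lemma 3.1b (Constant Term)}
\newtheorem*{lemma42}{Lemma 4.2}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\newtheorem*{remark}{Remark}

\newcommand{\sym}{\operatorname{sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Divisor sums for mass equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the results in Holowinsky's \emph{Sieving for mass equidistribution}. In the bound for shifted convolution sums, one elementary inequality for divisor sums replaces both the sieve and the treatment of exceptional integers. The reduction of mass equidistribution to these sums is carried out without Bessel functions or Stirling's formula.
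\end{abstract}
\maketitle

\section{Introduction and statement of results}
Let $\lambda_1,\lambda_2$ be multiplicative functions bounded in absolute value by the $m$-fold divisor function $\tau_m$. Holowinsky \cite{Ho} showed that for $\ell\ne0$ the \emph{shifted convolution sum}
\[
\sum_{n\le x}|\lambda_1(n)\lambda_2(n+\ell)|
\]
is not much larger than it would be if $n$ and $n+\ell$ factored independently. From this he derived an estimate for the mass of a holomorphic Hecke eigenform. We give a simpler proof of the bound (Theorem 2), and also of the reduction which leads to the application (Theorem 1 and Corollary 3). The numbering is that of the arXiv version of \cite{Ho}. Sums involving $n$ and $n+\ell$ are always restricted to $n,n+\ell\ge1$.

\subsection{Mass equidistribution}
Write $\Gamma={\rm SL}_2(\Z)$ and $X=\Gamma\backslash\mathbb H$, and let $\langle\,,\rangle$ be the inner product on $X$ for the measure $y^{-2}dx\,dy$. Let $f_k$ be a holomorphic Hecke eigencuspform of weight $k$ with normalized Hecke eigenvalues $\lambda_f(n)$. We scale it so that $F_k=y^{k/2}f_k$ has norm one. Then
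\[
\nu(\phi):=\langle\phi F_k,F_k\rangle
\]
is a probability measure on $X$. Holowinsky and Soundararajan \cite{HS} proved that $\nu(\phi)\to\frac3\pi\langle\phi,1\rangle$ as $k\to\infty$, the holomorphic case of a conjecture of Rudnick and Sarnak \cite{RS}. Their proof combines Corollary 3 below with weak subconvexity \cite{So}.

Throughout, $\phi$ is a fixed Hecke--Maass cusp form or a fixed incomplete Eisenstein series $E_1(z|\psi)$, where
\[
E_Y(z|\psi):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(Y\operatorname{Im}\gamma z),\qquad \psi\in C_c^\infty(\R^+),\quad Y>0.
\]

\subsection{Main results}
Expand $\phi(z)=\sum_\ell a_\ell(y)e(\ell x)$. Fix a non-negative $g\in C_c^\infty(\R^+)$, not identically zero. For $Y\ge1$ put
\begin{gather*}
c_Y:=\frac{3Y}\pi\langle E_1(\cdot|g),1\rangle,\qquad A_\ell:=\sup\{|a_\ell(y)|:Yy\in\operatorname{supp}g\},\\
S_\ell(Y):=\int_0^\infty g(Yy)\,a_\ell(y)\int_{-1/2}^{1/2}e(\ell x)|F_k(z)|^2\,dx\,\frac{dy}{y^2}.
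\end{gather*}
We also write $L_f:=L(1,\sym^2f_k)$ and
\[
R_k(f):=\frac1{k^{1/2}L_f}\int_{-\infty}^{\infty}\frac{|L(\frac12+it,\sym^2f_k)|}{(1+|t|)^{10}}\,dt.
\]
Implied constants may depend on $\phi$, $\psi$, $g$, $m$ and $\varepsilon$. The first result, proved in \S3, reduces $\nu(\phi)$ to shifted sums.

\begin{theorem1}
For all $Y\ge1$ and $\varepsilon>0$,
\begin{equation}\label{main}
\nu(\phi)=\frac3\pi\langle\phi,1\rangle+c_Y^{-1}\sum_{0<|\ell|<Y^{1+\varepsilon}}S_\ell(Y)+O\Big(\frac{1+R_k(f)}{Y^{1/2}}\Big).
\end{equation}
When $\phi$ is a cusp form, $\langle\phi,1\rangle=0$ and $R_k(f)$ may be omitted. Uniformly in $\ell\ne0$,
\begin{equation}\label{Sbound}
\frac{S_\ell(Y)}{c_Y}\ll\frac{A_\ell}{L_f}\bigg\{\frac1{Yk}\sum_n|\lambda_f(n)\lambda_f(n+\ell)|\,g\Big(\frac{Y(k-1)}{4\pi(n+\frac\ell2)}\Big)+\frac{(Yk)^\varepsilon}k\bigg\}.
\end{equation}
\end{theorem1}

\begin{note}
In \cite{Ho}, \eqref{Sbound} is printed with $|a_\ell(Y^{-1})|$ in place of $A_\ell$. The supremum is what the argument there gives, and the printed form cannot be taken literally. Indeed, for a Hecke--Maass cusp form $a_1(y)$ is a non-zero multiple of $\sqrt yK_{ir}(2\pi y)$ with $r>0$, so $a_1(Y^{-1})=0$ for some $Y\ge1$. We would get $S_1(Y)=0$ for every $g$, hence $a_1(y)\int e(x)|F_k|^2dx=0$ for all $y$. But for $k=12$ both factors are non-zero real analytic functions.
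\end{note}

The central result is the following. Its proof, in \S4, can be read on its own.

\begin{theorem2}
Suppose that $\lambda_1,\lambda_2$ are multiplicative, that $|\lambda_i(n)|\le\tau_m(n)$, and that $0<\varepsilon<1$. Then, uniformly for $x\ge3$ and $0<|\ell|\le x$,
\[
\sum_{n\le x}|\lambda_1(n)\lambda_2(n+\ell)|\ll x(\log x)^\varepsilon M(x),
\]
where $z=\exp\big(\frac{\log x}{\varepsilon\log\log x}\big)$ and
\[
M(x):=\frac1{(\log x)^2}\prod_{p\le z}\Big(1+\frac{|\lambda_1(p)|}p\Big)\Big(1+\frac{|\lambda_2(p)|}p\Big).
\]
\end{theorem2}

\begin{remark}
The bound in \cite{Ho} has a further factor $\tau(|\ell|)$, which Nelson \cite[Theorem 3.10]{Ne} removed by refining the sieve argument. As de la Bret\`eche pointed out (see \cite{Ho}), one may also appeal to the theorems of Nair \cite{N} and Nair--Tenenbaum \cite{NT}; Henriot \cite{He} gives a version uniform in the shift. Those theorems are more general and avoid the loss of $(\log x)^\varepsilon$. We do not use or recover them.
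\end{remark}

To combine the two theorems, set
\[
M_k(f):=\frac1{(\log k)^2L_f}\prod_{p\le k}\Big(1+\frac{2|\lambda_f(p)|}p\Big).
\]
Suppose that $M_k(f)\le1$, and take $Y=M_k(f)^{-1}$ and $\varepsilon<1$. The standard bound $L_f\ll(\log k)^3$, reproved at the end of \S3, gives $Y\ll(\log k)^5$. The non-zero terms in \eqref{Sbound} have $n,n+\ell\le x$ for some $x\asymp Yk$. For $\lambda_1=\lambda_2=\lambda_f$, both $M(x)$ and $(Yk)^\varepsilon/k$ are $O(L_fM_k(f))$. Theorem 2 therefore gives $c_Y^{-1}S_\ell(Y)\ll A_\ell(\log k)^\varepsilon M_k(f)$. We have $\sum A_\ell^2\ll1$ by Lemma 2 below, so by Cauchy's inequality the shifts contribute
\[
\ll Y^{(1+\varepsilon)/2}(\log k)^\varepsilon M_k(f)\ll(\log k)^{4\varepsilon}M_k(f)^{1/2}
\]
to \eqref{main}. This proves the next statement, which is trivial for $M_k(f)>1$ because $\phi$ is bounded.

\begin{corollary3}
For every $\varepsilon>0$,
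\[
\nu(\phi)-\frac3\pi\langle\phi,1\rangle\ll(\log k)^\varepsilon M_k(f)^{1/2}\,(1+R_k(f)),
\]
and $R_k(f)$ may be omitted when $\phi$ is a cusp form.
\end{corollary3}

The earlier proofs of Theorem 2 known to us follow a plan of Erd\H os \cite{Er}. One factors $n$ and $n+\ell$ into smooth and rough parts, and treats separately the integers whose smooth part is large. For each remaining pair of smooth parts one sifts the cofactors in an arithmetic progression. Finally one sums over the pairs, keeping track of their common divisors. The recent work of Huang \cite{Hu} and Zenz \cite{Ze} on Maass forms retains these steps.

We keep Holowinsky's trivial bound for the rough parts, but never fix the smooth parts. The function that remains is a divisor sum, and we evaluate its correlation asymptotically with the single inequality \eqref{key}. This needs no exceptional set, no count of smooth numbers and no sieve theorem. The only facts used about primes are Mertens' estimates.

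The ingredients are classical. Correlations were computed by expansion into divisor sums by Mirsky \cite{Mi}, and the main term of Lemma 4.2 appears in \cite{BGS}, for sums with decaying coefficients. Klurman \cite{Kl} treats the primes below $\log x$ in this way. Murty and Saradha \cite{MS} observed that Rankin's trick makes the sieve of Eratosthenes effective for primes up to $x^{c/\log\log x}$, and \S4 may be viewed as a weighted form of their observation. Our contribution is to see that these devices, combined in \eqref{key}, already give all of Theorem 2.

In Theorem 1 and Corollary 3, the insertion of $E_Y$, the contour shift for the zero shift and the choice of $Y$ are Holowinsky's. We replace the Fourier expansion of the continued Eisenstein series by a classical lattice point count, and Stirling's formula by the mean and variance of a gamma distribution. The coefficients $a_\ell$ are bounded through derivatives of $\phi$, as they are in \cite{Hu} and \cite{Ze}.

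\section{Fourier coefficients of $\phi$ and $f_k$}
High in the cusp, $\phi$ either vanishes or decays exponentially with all its derivatives. Hence the lift of $\phi$ to $\Gamma\backslash{\rm SL}_2(\R)$ has bounded Lie derivatives of every order. In particular $y^j\partial_x^j\phi$ and $y\partial_y\phi$, which are derivatives along the horocycle and geodesic flows, are bounded on all of $\mathbb H$. Integration by parts in $x$ gives $a_\ell(y)\ll_j(|\ell|y)^{-j}$.

Next, the points $y$ with $Yy\in\operatorname{supp}g$ lie in an interval $J$ whose length for the measure $dy/y$ does not depend on $Y$. By the fundamental theorem of calculus,
\[
A_\ell^2\ll\int_J\big(|a_\ell(y)|^2+|ya_\ell'(y)|^2\big)\frac{dy}y.
\]
We sum over $\ell$ and apply Parseval's identity to $\phi$ and $y\partial_y\phi$. The two conclusions are as follows.

\begin{lemma2}
Uniformly in $Y\ge1$ we have $\sum_\ell A_\ell^2\ll1$, and $A_\ell\ll_j(Y/|\ell|)^j$ for all $\ell\ne0$ and all integers $j\ge0$.
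\end{lemma2}

About $f_k$ we use only standard facts. With $\kappa:=k-1$, Rankin--Selberg theory (see \cite[Chapter 5]{IK}) gives
\begin{gather}
f_k(z)=a_f(1)\sum_{n\ge1}\lambda_f(n)n^{\kappa/2}e(nz),\qquad|a_f(1)|^2=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}\,\frac{2\pi^2}{\kappa L_f},\label{norm}\\
\sum_{n\ge1}\frac{\lambda_f(n)^2}{n^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\sym^2f_k)\qquad(\operatorname{Re}s>1).\label{RSeq}
\end{gather}
The $\lambda_f(n)$ are real and multiplicative, and $|\lambda_f(n)|\le\tau(n)$ by Deligne \cite{De}. The function $L(s,\sym^2f_k)$ is entire \cite{Sh} and grows polynomially in vertical strips. We also recall that in $\operatorname{Re}s\ge\frac12$ the only pole of $\zeta(s)/\zeta(2s)$ is at $s=1$, and that away from it this quotient is $O(|s|^2)$.

\section{Proof of Theorem 1}
We evaluate $\nu(\phi E_Y)$, where $E_Y=E_Y(\cdot|g)$, first by showing that $E_Y$ is nearly constant and then by unfolding.

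\subsection{The size of $E_Y$}
Unfolding gives $\langle E_1(\cdot|\psi),1\rangle=\int_0^\infty\psi(t)t^{-2}dt$. Let $c(\psi)$ be $3/\pi$ times this number, so that $c_Y=c(g)Y$.

\begin{lemma31a}
Let $\psi\in C_c^\infty(\R^+)$, $|x|\le\frac12$ and $|z|\ge1$. For all $Y>0$,
\[
E_Y(z|\psi)=c(\psi)Y+O(y^2\sqrt Y).
\]
For $Y\ge1$ we also have $E_Y(z|\psi)\ll Y$, uniformly in $z$.
\end{lemma31a}
\begin{proof}
The lattice $\Lambda=y^{-1/2}(\Z z+\Z)$ has covolume one and dual lattice $i\Lambda$. Since $|cz+d|^2\ge\frac12(c^2+d^2)$, we have $\sum_{0\ne v\in\Lambda}|v|^{-4}\ll y^2$. Put $u(v)=\psi(|v|^{-2})$, a smooth radial function with compact support away from $0$, and put $\Theta(R)=\sum_{v\in\Lambda}u(v/R)$. Then
\[
\Theta(R)=\hat u(0)R^2+O\big(y^2\min(R^2,R^{-2})\big).
\]
For $R\le1$ this follows from $u(v)\ll|v|^{-4}$, and for $R\ge1$ from Poisson summation and $\hat u(v)\ll|v|^{-4}$. Now $2E_Y(z|\psi)$ is the sum of $u(v/\sqrt Y)$ over primitive $v\in\Lambda$. By M\"obius inversion,
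\[
2E_Y(z|\psi)=\sum_{d\ge1}\mu(d)\,\Theta(\sqrt Y/d)=\frac{\hat u(0)}{\zeta(2)}Y+O(y^2\sqrt Y).
\]
As $\hat u(0)=\pi\int_0^\infty\psi(t)t^{-2}dt$, this is the first claim.

Only primitive vectors of length $O(\sqrt Y)$ contribute to $E_Y(z|\psi)$. Two of these that are not parallel span an area of at least one, so they make an angle $\gg1/Y$. Hence there are $O(Y)$ of them.
\end{proof}

\begin{lemma31b}
If $\phi=E_1(\cdot|\psi)$, then $a_0(y)=\frac3\pi\langle\phi,1\rangle+O(\sqrt y)$.
\end{lemma31b}
\begin{proof}
Grouping the bottom rows $(c,d)$ according to $d$ modulo $c$ gives
\[
\int_{-1/2}^{1/2}E_Y(z|\psi)\,dx=\psi(Yy)+yD(Y/y),\quad D(Y):=\sum_{c\ge1}\varphi(c)\int_\R\psi\Big(\frac Y{c^2(1+t^2)}\Big)dt,
\]
where $\varphi$ is Euler's function. Taking $y=1$ and using Lemma 3.1a, we find that $D(Y)=c(\psi)Y+O(\sqrt Y)$ for all $Y>0$. Now take $Y=1$ in the identity.
\end{proof}

\subsection{Unfolding and truncating}
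The function $y^2\phi$ is bounded on the fundamental domain. So Lemma 3.1a and unfolding give
\[
c_Y\nu(\phi)+O(\sqrt Y)=\nu(\phi E_Y)=\sum_{\ell\in\Z}S_\ell(Y).
\]
By Lemma 3.1a and Lemma 2, $|S_\ell(Y)|\le A_\ell\,\nu(E_Y)\ll_j Y(Y/|\ell|)^j$. The terms with $|\ell|\ge Y^{1+\varepsilon}$ thus contribute $O(Y^{2-\varepsilon(j-1)})$, which is $O(1)$ for large $j$. Hence
\begin{equation}\label{trunc}
c_Y\nu(\phi)=S_0(Y)+\sum_{0<|\ell|<Y^{1+\varepsilon}}S_\ell(Y)+O(\sqrt Y).
\end{equation}

\subsection{Passing to shifted convolution sums}
The measure
\[
dP(t):=\frac{\kappa^\kappa}{\Gamma(\kappa)}t^{\kappa-1}e^{-\kappa t}\,dt
\]
on $\R^+$ has mass $1$, mean $1$ and variance $1/\kappa$. Put
\[
W(v):=\int_0^\infty g(vt)\,dP(t),\qquad v_n:=\frac{Y\kappa}{4\pi(n+\frac\ell2)}.
\]
By \eqref{norm}, the inner integral in $S_\ell(Y)$ is
\[
|a_f(1)|^2y^k\sum_n\lambda_f(n)\lambda_f(n+\ell)\,(n(n+\ell))^{\kappa/2}e^{-4\pi(n+\ell/2)y}.
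\]
We use $n(n+\ell)\le(n+\frac\ell2)^2$ and substitute $4\pi(n+\frac\ell2)y=\kappa t$ to get
\begin{equation}\label{SW}
|S_\ell(Y)|\le A_\ell\frac{2\pi^2}{\kappa L_f}\sum_n|\lambda_f(n)\lambda_f(n+\ell)|\,W(v_n).
\end{equation}
The same computation with $\ell=0$ gives the identity
\begin{equation}\label{EW}
\nu(E_Y)=\frac{2\pi^2}{\kappa L_f}\sum_n\lambda_f(n)^2\,W\Big(\frac{Y\kappa}{4\pi n}\Big).
\end{equation}

Consider first the non-zero shifts. For all $v,t>0$ we have
\[
g(vt)=g(v)+vg'(v)(t-1)+O\big(\min(1,v^2)(t-1)^2\big).
\]
For $t\ge\frac12$ this is Taylor's theorem, since $v^2g''(v\xi)\ll\min(1,v^2)$ when $\xi\ge\frac12$. For $t<\frac12$ each term is $O(\min(1,v^2))$. Integrating against $P$ gives
\[
W(v)=g(v)+O\big(k^{-1}\min(1,v^2)\big).
\]
We may assume $\varepsilon<1$ in \eqref{Sbound}. Since $n+\frac\ell2\ge1$ and $\lambda_f(n)\lambda_f(n+\ell)\ll(n+\frac\ell2)^\varepsilon$,
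\[
\sum_n|\lambda_f(n)\lambda_f(n+\ell)|\min(1,v_n^2)\ll(Yk)^{1+\varepsilon}.
\]
Inserting the last two estimates into \eqref{SW} proves \eqref{Sbound}.

It remains to treat $S_0(Y)$. For a cusp form it vanishes, and \eqref{trunc} is the required formula. For an incomplete Eisenstein series, Lemma 3.1b and the bound $\nu(E_Y)\ll Y$ give
\begin{equation}\label{S0}
S_0(Y)=\frac3\pi\langle\phi,1\rangle\,\nu(E_Y)+O(\sqrt Y).
\end{equation}
Let $G(s)=\int_0^\infty g(t)t^{-s-1}dt$, which decays rapidly in vertical strips. Let $Q(s)=\int t^s\,dP(t)$. Then $Q(1)=1$, and $|Q(s)|\le\int(1+t^2)\,dP\le3$ for $0\le\operatorname{Re}s\le2$. By \eqref{EW}, \eqref{RSeq} and Mellin inversion,
\[
\nu(E_Y)=\frac{2\pi^2}{\kappa L_f}\,\frac1{2\pi i}\int_{(2)}G(s)Q(s)\Big(\frac{Y\kappa}{4\pi}\Big)^s\frac{\zeta(s)}{\zeta(2s)}L(s,\sym^2f_k)\,ds.
\]
Move the contour to $\operatorname{Re}s=\frac12$. The pole at $s=1$ contributes $\frac3\pi G(1)Y=c_Y$, and the new integral contributes $O(\sqrt YR_k(f))$. Together with \eqref{S0} and \eqref{trunc}, this proves \eqref{main} and Theorem 1.\qed

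\begin{note}
The identity \eqref{EW} also holds when $Y=1$ and $g$ is the indicator function of $[\frac12,\infty)$. Its left side is then at least $1$. Since $\sum_{n\le u}\tau(n)^2\ll u\log^3(2+u)$, we obtain
\[
L_f\le\frac{2\pi^2}\kappa\int\sum_{n\le\kappa t}\tau(n)^2\,dP(t)\ll(\log k)^3,
\]
as used in \S1.2.
\end{note}

\section{Proof of Theorem 2}
Since $M(x)\ge(\log x)^{-2}$, we may assume that $x$ is large in terms of $m$ and $\varepsilon$. We work with the parameters
\begin{equation}\label{choices}
w:=z^{8m},\qquad\eta:=(3m^2+2)\frac{\log\log x}{\log x}.
\end{equation}
Thus $w\le x$ and $\eta\le\frac18$, and $\eta\log w$ is a constant depending only on $m$ and $\varepsilon$.

\subsection{Discarding the large primes}
Write $n\le2x$ as $ab$, where the prime factors of $a$ are at most $w$ and those of $b$ exceed $w$. Counted with multiplicity, $b$ has
\[
\Omega(b)\le\frac{\log2x}{\log w}\le\frac{\varepsilon}{4m}\log\log x
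\]
prime factors, so $|\lambda_i(b)|\le m^{\Omega(b)}\le(\log x)^{\varepsilon/4}$. Moreover $|\lambda_i(a)|=\sum_{d|n}h_i(d)$, where $h_i$ is the multiplicative function given for $j\ge1$ by
\[
h_i(p^j)=|\lambda_i(p^j)|-|\lambda_i(p^{j-1})|\quad(p\le w),\qquad h_i(p^j)=0\quad(p>w).
\]
With $I$ the set of $n\le x$ such that $n,n+\ell\ge1$, it follows that
\begin{equation}\label{reduce}
\sum_{n\in I}|\lambda_1(n)\lambda_2(n+\ell)|\le(\log x)^{\varepsilon/2}\sum_{n\in I}(1*h_1)(n)\,(1*h_2)(n+\ell).
\end{equation}
Let $h(d)=\tau_m(d)$ if $d$ has no prime factor above $w$, and $h(d)=0$ otherwise. Then $|h_i|\le h$, because $h_i(p^j)$ is a difference of two numbers in $[0,\tau_m(p^j)]$.

\subsection{Correlating two divisor sums}
The next lemma holds for arbitrary arithmetic functions.

\begin{lemma42}
Let $I$ be a set of consecutive integers such that $I$ and $I+\ell$ lie in $[1,N]$. Let $|h_1|,|h_2|\le h$ and $0\le\eta\le1$, and put
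\[
T:=\sum_{d_1,d_2}\frac{h(d_1)h(d_2)(d_1d_2)^\eta}{[d_1,d_2]},\qquad
\mathfrak S:=\sum_{(d_1,d_2)|\ell}\frac{h_1(d_1)h_2(d_2)}{[d_1,d_2]}.
\]
If $T$ is finite, then
\[
\Big|\sum_{n\in I}(1*h_1)(n)\,(1*h_2)(n+\ell)-|I|\,\mathfrak S\Big|\le2N^{1-\eta}\,T.
\]
\end{lemma42}
\begin{proof}
Given $d_1,d_2$, let $r$ be the number of $n\in I$ with $d_1|n$ and $d_2|n+\ell$. Let $r_0=|I|/[d_1,d_2]$ if $(d_1,d_2)|\ell$, and $r_0=0$ otherwise. We claim that
\begin{equation}\label{key}
|r-r_0|\le\Big(\frac{d_1d_2}N\Big)^\eta\Big(r+\frac N{[d_1,d_2]}\Big).
\end{equation}
If $d_1d_2\ge N$, this follows from the triangle inequality. If $d_1d_2<N$, the right side is at least $(N/d_1d_2)^{1-\eta}\ge1$, while $|r-r_0|\le1$ by the Chinese remainder theorem.

Multiply \eqref{key} by $h(d_1)h(d_2)$ and sum. With $H(n):=\sum_{d|n}h(d)d^\eta$, the difference to be estimated is at most
\[
N^{-\eta}\Big(\sum_{n\in I}H(n)H(n+\ell)+NT\Big).
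\]
By Cauchy's inequality, the sum over $n$ is at most
\[
\sum_{n\le N}H(n)^2=\sum_{d_1,d_2}h(d_1)h(d_2)(d_1d_2)^\eta\Big\lfloor\frac N{[d_1,d_2]}\Big\rfloor\le NT.\qedhere
\]
\end{proof}

\subsection{Estimating the two Euler products}
We apply Lemma 4.2 to \eqref{reduce} with $N=2x$. Both $T$ and $\mathfrak S$ are Euler products over $p\le w$. In either of them, since $\eta\le\frac18$, the terms of the factor at $p$ with $[d_1,d_2]=p^j$, $j\ge2$, have total size at most
\[
\sum_{j\ge2}(2j+1)(j+1)^{2m}p^{-3j/4}\ll p^{-3/2}.
\]

The factor of $T$ at $p$ is therefore at most $1+3m^2p^{2\eta-1}+O(p^{-3/2})$. As $\eta\log w$ is constant, $p^{2\eta}=1+O(\log p/\log w)$ for $p\le w$. Mertens' estimates
\[
\sum_{p\le w}\frac1p=\log\log w+O(1),\qquad\sum_{p\le w}\frac{\log p}p\ll\log w
\]
now give $T\ll(\log x)^{3m^2}$. By the choice of $\eta$ in \eqref{choices},
\begin{equation}\label{error}
N^{1-\eta}\,T\ll\frac x{(\log x)^2}\le xM(x).
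\end{equation}

The factor of $\mathfrak S$ at $p$ is
\[
\Big(1+\frac{|\lambda_1(p)|+|\lambda_2(p)|-2}p\Big)+\mathbf 1_{p|\ell}\,\frac{h_1(p)h_2(p)}p+O(p^{-3/2}),
\]
and the expression in parentheses is non-negative. Hence
\[
\mathfrak S\ll\exp\Big(\sum_{p\le w}\frac{|\lambda_1(p)|+|\lambda_2(p)|-2}p+m^2\sum_{p|\ell}\frac1p\Big).
\]
The primes $z<p\le w$ contribute $O(1)$ to the first sum. Since $0<|\ell|\le x$, the integer $\ell$ has $O(\log x)$ prime factors, so the second sum is at most $\sum_{p\le\log x}1/p+O(1)=\log\log\log x+O(1)$. Therefore
\begin{equation}\label{mainterm}
\mathfrak S\ll M(x)\Big(\frac{\log x}{\log z}\Big)^2(\log\log x)^{m^2}\ll(\log x)^{\varepsilon/2}M(x).
\end{equation}
By Lemma 4.2, \eqref{error} and \eqref{mainterm}, the right side of \eqref{reduce} is $O(x(\log x)^\varepsilon M(x))$. This proves Theorem 2.\qed

\begin{thebibliography}{B-G-S}
\bibitem[B-G-S]{BGS} R. Balasubramanian, S. Giri and P. Srivastav, \emph{On correlations of certain multiplicative functions}, arXiv:1511.02221.
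\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.
\bibitem[Er]{Er} P. Erd\H os, \emph{On the sum $\sum_{k=1}^xd(f(k))$}, J. London Math. Soc. \textbf{27} (1952), 7--15.
\bibitem[He]{He} K. Henriot, \emph{Nair--Tenenbaum bounds uniform with respect to the discriminant}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 405--424.
\bibitem[Ho]{Ho} R. Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. \textbf{172} (2010), 1499--1516; arXiv:0809.1640.
\bibitem[H-S]{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. \textbf{172} (2010), 1517--1528.
\bibitem[Hu]{Hu} B. Huang, \emph{Effective quantum unique ergodicity on the modular surface}, arXiv:2612.22318.
\bibitem[I-K]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
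\bibitem[Kl]{Kl} O. Klurman, \emph{Correlations of multiplicative functions and applications}, Compos. Math. \textbf{153} (2017), 1622--1657.
\bibitem[Mi]{Mi} L. Mirsky, \emph{Summation formulae involving arithmetic functions}, Duke Math. J. \textbf{16} (1949), 261--272.
\bibitem[M-S]{MS} M. R. Murty and N. Saradha, \emph{On the sieve of Eratosthenes}, Canad. J. Math. \textbf{39} (1987), 1107--1122.
\bibitem[N]{N} M. Nair, \emph{Multiplicative functions of polynomial values in short intervals}, Acta Arith. \textbf{62} (1992), 257--269.
\bibitem[N-T]{NT} M. Nair and G. Tenenbaum, \emph{Short sums of certain arithmetic functions}, Acta Math. \textbf{180} (1998), 119--144.
\bibitem[Ne]{Ne} P. D. Nelson, \emph{Equidistribution of cusp forms in the level aspect}, Duke Math. J. \textbf{160} (2011), 467--501.
\bibitem[R-S]{RS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.
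\bibitem[Sh]{Sh} G. Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. \textbf{31} (1975), 79--98.
\bibitem[So]{So} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. \textbf{172} (2010), 1469--1498.
\bibitem[Ze]{Ze} P. Zenz, \emph{Effective quantum unique ergodicity for Hecke--Maass cusp forms}, arXiv:2612.24668.
\end{thebibliography}
\end{document}
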